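\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{charter}
\usepackage[square,comma]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\PST}{P_{\mathrm{ST}}(K_n)}
\newcommand{\xcs}{\operatorname{xcs}}
\newcommand{\Sym}{\mathfrak S}

\title{Symmetric Extension Complexity of the\\ Spanning Tree Polytope from a Single Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Pokutta's theorem that, for $n\ge13$, a symmetric
extended formulation of the spanning tree polytope of $K_n$ needs at least
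$\binom n3$ inequalities. The earlier proofs construct signed combinations of
spanning trees and verify their sums over orbits. Ours considers one tree and
one facet of the extension, and uses only which triangle inequalities are tight
at that tree.
\end{abstract}

\section{Introduction}

The spanning tree polytope $\PST$ is the convex hull of the incidence vectors
$\chi^T$ of the spanning trees $T$ of the complete graph $K_n$. Its description
by \citet{Edmonds1971} has exponentially many inequalities, but
\citet{Martin1991} showed that $O(n^3)$ suffice once auxiliary variables are
allowed. Martin's formulation is invariant under relabeling the vertices.
\citet{Pokutta2026} proved that it is optimal, up to a constant factor, among
formulations with this property. We write $\xcs$ for the least size of such a
formulation.

\begin{theorem}[Main theorem; \citealp{Pokutta2026}]\label{thm:main}
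If $n\ge13$, then
\[
  \xcs(\PST)\ge\binom n3 .
\]
Hence $\xcs(\PST)=\Theta(n^3)$.
\end{theorem}

The original proof puts signed weights on $144$ trees with six vertices,
tabulates their orbit sums, and lifts the weights to $K_n$. It then applies the
orbit criterion of \citet{BraunPokutta2012}. The proof given here needs no
weights, no averaging over the group, and no orbit criterion.

The idea is as follows. Take a tree $T$ containing a spider with three legs of
length three, and let $S$ consist of the first vertices of the legs. The
triangle inequality on $S$ is not tight at $T$. So some facet of the extension
contains all points at which this inequality is tight, and misses a chosen
preimage of $\chi^T$. No relabeling that preserves this facet can map $S$ to a
triple that is connected in $T$. If there are fewer than $\binom n3$ facets,
however, then there are two vertices such that every even relabeling fixing both
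preserves the facet. In the spider, fixing two vertices never prevents us from
moving $S$ to a connected triple.

\paragraph{Relation to the asymmetric problem.}
Our argument depends only on the support of the slack matrix. Without symmetry
such an argument cannot give a cubic bound, because \citet{KhoshkhahTheis2018}
cover the support by $O(n^2\log n)$ rectangles. This barrier disappears for
symmetric covers; see Remark~\ref{rem:covers}. For formulations without
symmetry, \citet{PelleritiPokutta2026} obtained a lower bound of
$\Omega(n^2\log n)$ and subsequently a near-cubic one. We use none of these
results.

\subsection*{Related work}

\paragraph{Symmetric extended formulations.}
Applying a small-index theorem to the stabilizers in a small symmetric
formulation is the idea of \citet{Yannakakis1991}, developed further by
\citet{KaibelPashkovichTheis2012} and \citet{BraunPokutta2012}. We keep this
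step. The closest work is \citet{Pokutta2026}, from which we also take the
choice of the triangle inequalities. That paper contains a second proof of
Theorem~\ref{thm:main}, which applies the orbit criterion to signed weights on
Hamilton paths. It also treats approximate and semidefinite formulations, which
we do not discuss.

\paragraph{Faces and rectangle covers.}
Pulling a face back to the extension and separating it from a point by a facet
is the standard argument behind the rectangle covering bound
\citep{Yannakakis1991,FioriniEtAl2013}. For spanning trees it appears in the
December~9 version of \citet{PelleritiPokutta2026}. Their $\Omega(n^2\log n)$
bound exploits, for random double brooms, that a rectangle must avoid the
connected vertex sets of its trees. Our contribution is to combine this argument
with symmetry, and to find a tree for which the combination is enough.

\section{Preliminaries}

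\subsection{The spanning tree polytope}

The vertex set of $K_n$ is $[n]$. For $R\subseteq[n]$, let $x(E(R))$ be the sum
of the coordinates $x_{uv}$ over the edges with $u,v\in R$. If $R$ is a
\emph{triple}, i.e., $|R|=3$, then the \emph{triangle inequality}
\[
  x(E(R))\le2
\]
is valid for $\PST$. It is tight at $\chi^T$ exactly when $R$ induces a path in
$T$. In this case we call $R$ \emph{connected in $T$}.

\subsection{Symmetric extended formulations}

The group $S_n$ acts on $\PST$ by relabeling vertices. A \emph{symmetric
extension} consists of a polyhedron $Q$, an affine map $p$ with $p(Q)=\PST$, and
an action of $S_n$ on $Q$ by affine maps such that $p(gy)=g\,p(y)$ for all
$g\in S_n$ and $y\in Q$. Its \emph{size} is the number of facets of $Q$, and
$\xcs(\PST)$ is the least possible size.

We need two basic facts about polyhedra, bounded or not. An affine bijection of
$Q$ onto itself permutes the facets. Every nonempty proper face of $Q$ is the
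intersection of the facets containing it \citep[Chapter~8]{Schrijver1986}.

The upper bound in Theorem~\ref{thm:main} is classical. We recall the
formulation to make its symmetry visible.

\begin{proposition}[Upper bound; \citealp{Martin1991}]\label{prop:upper}
We have $\xcs(\PST)\le n^2(n-1)$.
\end{proposition}

\begin{proof}
Take variables $z_{ruv}\ge0$ for $r,u,v\in[n]$ with $u\ne v$, and impose
\[
  x_{uv}=z_{ruv}+z_{rvu},\qquad
  \sum_{v\ne u}z_{ruv}=\begin{cases}1,&u\ne r,\\0,&u=r.\end{cases}
\]
This system is invariant under relabeling. A tree satisfies it with $z_{ruv}$
indicating that $v$ follows $u$ on the path from $u$ to $r$. Conversely, every
solution has $x\ge0$. For nonempty $R\subseteq[n]$ and $r\in R$ it also has
$x(E(R))\le\sum_{u\in R}\sum_{v\ne u}z_{ruv}=|R|-1$, with equality for $R=[n]$.
These constraints describe $\PST$ \citep{Edmonds1971}.
\end{proof}

\subsection{Subgroups of small index}

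For $U\subseteq[n]$, let $\Sym(U)$ be the group of permutations that fix every
point outside $U$, and let $A(U)$ be its subgroup of even permutations. Like the
earlier proofs, we use the following case of a standard theorem; see
\citet{Yannakakis1991} and \citet[Section~5.2]{DixonMortimer1996}.

\begin{theorem}[Small-index theorem]\label{thm:index}
Let $n\ge13$, and let $H\le S_n$ have index less than $\binom n3$. Then
$A([n]\setminus W)\le H$ for some $W\subseteq[n]$ with $|W|\le2$.
\end{theorem}

For readers who prefer not to rely on the citation, Appendix~\ref{app:index}
gives an elementary proof.

\section{Building the tree}\label{sec:tree}

Let $n\ge10$, and put $S=\{1,2,3\}$ and $c=10$. Fix any spanning tree $T$ of
$K_n$ that contains the three paths
\[
  c,\ i,\ i+3,\ i+6\qquad(i\in S);
\]
see Figure~\ref{fig:spider}. The triple $S$ is not connected in $T$. The three
\emph{legs} $L_i=\{i,i+3,i+6\}$ are connected, and so are the triples
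$\{i,c,j\}$ for distinct $i,j\in S$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.5cm,y=0.85cm,
  v/.style={circle,draw,minimum size=6mm,inner sep=0pt},
  s/.style={v,fill=gray!35}]
  \node[v] (c) at (0,0) {$c$};
  \node[s] (v1) at (1,1) {$1$};
  \node[s] (v2) at (1,0) {$2$};
  \node[s] (v3) at (1,-1) {$3$};
  \node[v] (v4) at (2,1) {$4$};
  \node[v] (v5) at (2,0) {$5$};
  \node[v] (v6) at (2,-1) {$6$};
  \node[v] (v7) at (3,1) {$7$};
  \node[v] (v8) at (3,0) {$8$};
  \node[v] (v9) at (3,-1) {$9$};
  \draw (c)--(v1)--(v4)--(v7);
  \draw (c)--(v2)--(v5)--(v8);
  \draw (c)--(v3)--(v6)--(v9);
  \node at (3.55,1) {$L_1$};
  \node at (3.55,0) {$L_2$};
  \node at (3.55,-1) {$L_3$};
\end{tikzpicture}
\caption{The spider inside $T$, with $S$ shaded. The rest of $T$ is arbitrary.}
\label{fig:spider}
\end{figure}

\begin{lemma}[Moving $S$ to a connected triple]\label{lem:spider}
For every $W\subseteq[n]$ with $|W|\le2$, there is a $g\in A([n]\setminus W)$
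such that $gS$ is connected in $T$.
\end{lemma}

\begin{proof}
We first find a connected triple $R$ with $R\cap W=S\cap W$.
\begin{itemize}
\item If $S\cap W=\varnothing$, one of the three disjoint legs misses $W$.
\item If $S\cap W=\{i\}$, pick $j\in S\setminus\{i\}$. The triples $L_i$ and
  $\{i,c,j\}$ share only $i$, so one of them misses $W\setminus\{i\}$, which has
  at most one element.
\item If $S\cap W=\{i,j\}$ with $i\ne j$, take $\{i,c,j\}$.
\end{itemize}
Since $|S\setminus W|=|R\setminus W|$, some $g\in\Sym([n]\setminus W)$ maps $S$
to $R$. If $g$ is odd, replace it by $g\tau$, where $\tau$ transposes two
vertices outside $S\cup W$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Let $n\ge13$, and suppose that $p\colon Q\to\PST$ is a symmetric extension with
fewer than $\binom n3$ facets. For a triple $R$, put
\[
  Q_R=\{y\in Q: p(y)(E(R))=2\}.
\]
This is a nonempty face of $Q$, because the triangle inequality on $R$ is valid
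and is tight at some spanning tree. Since $p$ commutes with the action,
$gQ_R=Q_{gR}$ for all $g\in S_n$.

Take $S$ and $T$ from Section~\ref{sec:tree}, and choose any $q\in Q$ with
$p(q)=\chi^T$. Then $q\in Q_R$ exactly when $R$ is connected in $T$. In
particular $q\notin Q_S$, so $Q$ has a facet $F$ with
\[
  Q_S\subseteq F\qquad\text{and}\qquad q\notin F .
\]
The index of the stabilizer $\{g\in S_n:gF=F\}$ is the number of facets in the
orbit of $F$, which is less than $\binom n3$. By Theorem~\ref{thm:index}, the
stabilizer contains $A([n]\setminus W)$ for some $W$ with $|W|\le2$.
Lemma~\ref{lem:spider} therefore gives a $g$ such that $gF=F$ and $gS$ is
connected in $T$. But then
\[
  q\in Q_{gS}=gQ_S\subseteq gF=F,
\]
a contradiction. Thus $\xcs(\PST)\ge\binom n3$, and Proposition~\ref{prop:upper}
gives $\xcs(\PST)=\Theta(n^3)$.
\end{proof}

\begin{remark}[Symmetric rectangle covers]\label{rem:covers}
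Consider the set of pairs $(R,T')$ in which the triple $R$ is not connected in
the spanning tree $T'$. Suppose it is the union of a family of rectangles
$\mathcal A\times\mathcal B$ that is closed under relabeling. For $n\ge13$, this
family has at least $\binom n3$ members. Otherwise, apply
Theorem~\ref{thm:index} and Lemma~\ref{lem:spider} to the stabilizer of a
rectangle containing $(S,T)$. That rectangle would also contain a pair $(gS,T)$
with $gS$ connected in $T$.
\end{remark}

\section*{AI use statement}
This note was produced by an AI system. Its proofs use no computer calculation
and have not been formalized.

\appendix
\section{An elementary proof of the small-index theorem}\label{app:index}

The first step below is the argument of \citet{Bochert1889}. The second is the
usual argument for Jordan's theorem on groups containing a $3$-cycle. For both,
see \citet[Section~3.3]{DixonMortimer1996}.

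\begin{proof}[Proof of Theorem~\ref{thm:index}]
For $Y\subseteq[n]$, put $H_Y=H\cap\Sym(Y)$. Distinct cosets of $H_Y$ in
$\Sym(Y)$ lie in distinct cosets of $H$, so
\begin{equation}\label{eq:index}
  [\Sym(Y):H_Y]<\binom n3\le\min\left\{\lceil n/2\rceil!,\ \binom{n-2}4\right\}.
\end{equation}
For the second inequality, note that $m=\lceil n/2\rceil\ge7$ satisfies
$m!\ge24m(m-1)(m-2)\ge(2m)^3/6$, and that
$\binom{n-2}4\big/\binom n3=\frac{n-3}{n}\cdot\frac{n-4}{n-1}\cdot\frac{n-5}4
\ge\frac34\cdot\frac34\cdot2>1$.

\emph{The group $H$ contains a $3$-cycle.}
Let $X$ be a largest set for which $H_X$ is trivial. By \eqref{eq:index},
$|X|<n/2$. The complement of $X$ is thus larger than $X$, so some
$g\in H_{[n]\setminus X}$ moves a point $v\notin X$. Likewise there is a
nontrivial $h\in H_{X\cup\{v\}}$, and it moves $v$ because $H_X$ is trivial. As
$v$ is the only point moved by both $g$ and $h$, the commutator
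$ghg^{-1}h^{-1}$ is the $3$-cycle $(v\ \,g(v)\ \,h(v))$.

Now let $U$ be a largest set with $A(U)\le H$. We have just shown that
$|U|\ge3$.

\emph{Distinct images of $U$ under $H$ are disjoint.}
Otherwise some image $gU$ with $g\in H$ contains points $u\in U$ and
$w\notin U$. Since $A(gU)=gA(U)g^{-1}\le H$, there is a $3$-cycle $(u\ w\ z)$ in
$H$. It follows that $H$ contains a $3$-cycle $(w\ a\ b)$ with $a,b\in U$. This
is immediate if $z\in U$; if $z\notin U$, conjugate any $(u\ a\ b)\in A(U)$ by
$(u\ w\ z)$. The $3$-cycles $(x\ a\ b)$ with
$x\in(U\cup\{w\})\setminus\{a,b\}$ all lie in $H$ and generate $A(U\cup\{w\})$.
This contradicts the choice of $U$.

\emph{The set $U$ is its only image.}
Suppose that $U'$ is another image, so that $|U|\le n/2$. Pick $u\in U$ and
$u'\in U'$, and put $Y=[n]\setminus\{u,u'\}$. The group $H_Y$ fixes $u$ and
$u'$, so by the previous step it preserves both $U$ and $U'$. Let $Z=U\cap Y$ if
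$|U|\ge5$, and $Z=(U\cup U')\cap Y$ if $|U|\in\{3,4\}$. Then $H_Y$ preserves
$Z$, and $4\le|Z|\le n-6$. Hence
$[\Sym(Y):H_Y]\ge\binom{n-2}{|Z|}\ge\binom{n-2}4$, contrary to
\eqref{eq:index}.

Thus $H$ preserves $U$, which gives $\binom n{|U|}\le[S_n:H]<\binom n3$. Since
$|U|\ge3$, this forces $|U|\ge n-2$, and we take $W=[n]\setminus U$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Bochert(1889)]{Bochert1889}
A.~Bochert.
Ueber die Zahl der verschiedenen Werthe, die eine Function gegebener Buchstaben
durch Vertauschung derselben erlangen kann.
\emph{Mathematische Annalen}, 33:584--590, 1889.

\bibitem[Braun and Pokutta(2012)]{BraunPokutta2012}
G.~Braun and S.~Pokutta.
An algebraic approach to symmetric extended formulations.
In \emph{Proceedings of ISCO}, 2012. arXiv:1206.6318.

\bibitem[Dixon and Mortimer(1996)]{DixonMortimer1996}
J.~D. Dixon and B.~Mortimer.
\emph{Permutation Groups}.
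Graduate Texts in Mathematics 163. Springer, 1996.

\bibitem[Edmonds(1971)]{Edmonds1971}
J.~Edmonds.
Matroids and the greedy algorithm.
\emph{Mathematical Programming}, 1:127--136, 1971.

\bibitem[Fiorini et~al.(2013)]{FioriniEtAl2013}
S.~Fiorini, V.~Kaibel, K.~Pashkovich, and D.~O. Theis.
Combinatorial bounds on nonnegative rank and extended formulations.
\emph{Discrete Mathematics}, 313:67--83, 2013. arXiv:1111.0444.

\bibitem[Kaibel et~al.(2012)]{KaibelPashkovichTheis2012}
V.~Kaibel, K.~Pashkovich, and D.~O. Theis.
Symmetry matters for sizes of extended formulations.
\emph{SIAM Journal on Discrete Mathematics}, 26:1361--1382, 2012.
arXiv:0911.3712.

\bibitem[Khoshkhah and Theis(2018)]{KhoshkhahTheis2018}
K.~Khoshkhah and D.~O. Theis.
On the combinatorial lower bound for the extension complexity of the spanning
tree polytope.
\emph{Operations Research Letters}, 46, 2018. arXiv:1702.01424.

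\bibitem[Martin(1991)]{Martin1991}
R.~K. Martin.
Using separation algorithms to generate mixed integer model reformulations.
\emph{Operations Research Letters}, 10:119--128, 1991.

\bibitem[Pelleriti and Pokutta(2026)]{PelleritiPokutta2026}
N.~Pelleriti and S.~Pokutta.
A near-cubic lower bound on the extension complexity of the spanning tree
polytope. arXiv:2612.14834, 2026.
The version of December~9, 2026 is titled \emph{A superquadratic lower bound on
the extension complexity of the spanning tree polytope}.

\bibitem[Pokutta(2026)]{Pokutta2026}
S.~Pokutta.
(Approximate) symmetric extension complexity of the spanning tree polytope.
arXiv:2606.17017, 2026.

\bibitem[Schrijver(1986)]{Schrijver1986}
A.~Schrijver.
\emph{Theory of Linear and Integer Programming}.
Wiley, 1986.

\bibitem[Yannakakis(1991)]{Yannakakis1991}
M.~Yannakakis.
Expressing combinatorial optimization problems by linear programs.
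\emph{Journal of Computer and System Sciences}, 43:441--466, 1991.

\end{thebibliography}

\end{document}
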